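\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\um}{{\bf u}_-}
\newcommand{\up}{{\bf u}_+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Transverse knots and Khovanov homology without braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Plamenevskaya's class $\psi(L)$ in integral
Khovanov homology is preserved, up to sign, by the map of any transverse
isotopy. The proof uses neither the Transverse Markov Theorem nor formulas
for the Reidemeister maps. Its only input from contact geometry is one
application of Green's formula. The argument also defines $\psi(L)$ for
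transverse links that are not braided.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transverse knots and braids}
Plamenevskaya \cite{Pl} assigned to a closed braid $L$ a class $\psi(L)$ in
its Khovanov homology, by putting the label $\um$ on every circle of the
oriented resolution. Her main theorem says that $\pm\psi(L)$ is an invariant
of the transverse link $L\subset(S^3,\xi_{std})$. More precisely, the map
$f_S$ induced by any transverse isotopy from $L$ to $L'$ takes $\psi(L)$ to
$\pm\psi(L')$.

The proof in \cite{Pl} has three steps. The Transverse Markov Theorem of
Orevkov--Shevchishin \cite{OrSh} and Wrinkle \cite{W} connects the two braids
by braid isotopies and positive (de)stabilizations. The class is then
followed through the formula for each Reidemeister map. Finally, to treat a
given isotopy, one needs a stronger form of the Markov theorem, taken from the
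proof in \cite{W}, in which the isotopy itself is deformed into such moves.
The later treatments known to us, such as \cite{LNS,Co}, also rest on the
Transverse Markov Theorem, which is by far the hardest part of the argument.

\subsection{The invariant $\psi(L)$}
We prove the same theorem by following the isotopy as it is, without braiding
it. Project $L$ to the $xy$-plane, and read the labels $\um$ and $\up$ as the
counterclockwise and clockwise orientations of a circle. The generators that
wind around each point at least as many times as $L$ does span a subcomplex
of the Khovanov complex. Transversality forces this subcomplex to have
homology $\Z$, and $\psi(L)$ is the image of a generator. The homology is
unchanged if we drop the winding condition inside a small disc, and the
resulting subcomplex is preserved up to homotopy equivalence by any
Reidemeister move in that disc. Since $\Z$ has only two generators, $\psi(L)$
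is preserved up to sign.

All the moves are thus handled at once. Besides general position, we quote
only the two facts that make Khovanov homology a functor: Reidemeister moves
induce local homotopy equivalences, and $f_S$ is well defined up to sign.
Neither concerns transverse links.

\subsection{Khovanov homology and winding numbers}
Several of the ideas come from earlier work. The winding number about a
single point is the annular filtration of Asaeda--Przytycki--Sikora
\cite{APS} and Roberts \cite{Ro}. It is well known that Plamenevskaya's cycle
spans its extreme level for a braid, and that moves which avoid the axis give
filtered maps; see \cite{Ro,HS}. Closest to our argument is the work of Droz
and Wagner \cite{DW} on grid diagrams and the Seidel--Smith invariant. They
filter the Khovanov complex by the sum of the winding numbers about all
regions and cancel generators in the graded complex. Lemmas~\ref{mono}
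and~\ref{cancel} below are essentially contained in these papers; we include
full proofs. Comparing areas with heights of crossings is a familiar device
from Chekanov's work on Legendrian knots \cite{Ch}. What we believe to be new
is Lemma~\ref{green}, which says that for a transverse link the Droz--Wagner
cancellation leaves just one generator of our subcomplex, and the definition
and invariance proof that follow from it.

\section{Preliminaries on transverse knots}\label{prelim}

Links and their isotopies can be pushed off a point of $S^3$, so, as in
\cite{Pl}, we work in $\R^3$ with $\xi_{std}=\ker\alpha$, where
$$
\alpha=dz+x\,dy-y\,dx .
$$
An oriented link $L$ is \emph{transverse} if $\alpha$ is positive on its
Euclidean unit tangent vector $T$. We put
$$
c(L)=\min_L\alpha(T)>0 .
$$

The diagram of $L$ will always be its projection to the $xy$-plane, seen from
above. We assume that the projection is regular, except at intermediate times
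of an isotopy, and denote the diagram by $L$ as well. Its \emph{edges} are
the arcs and circles left when the crossings are removed.

The link is a \emph{closed braid} if it misses the $z$-axis and the polar
angle increases along it. A closed braid with $b$ strings, $n_+$ positive
crossings and $n_-$ negative crossings has self-linking number
$sl(L)=n_+-n_--b$.

\section{Khovanov Homology}

In this section $L$ is any oriented link diagram. Coefficients are in $\Z$.

\subsection{Khovanov complex}
We use the standard conventions \cite{Kho,BN}. A traveller who reaches a
crossing along the lower strand turns right in the $0$-resolution and left in
the $1$-resolution. The group $CKh(L)$ is free on the \emph{states}, that is,
the complete resolutions with a label $\um$ or $\up$ on each circle. The
differential $d$ is a signed sum of saddle maps, each changing one
$0$-resolution into a $1$-resolution. A saddle that merges two circles acts by
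$$
\up\otimes\up\mapsto\up,\qquad
\up\otimes\um,\ \um\otimes\up\mapsto\um,\qquad
\um\otimes\um\mapsto0,
$$
and one that splits a circle acts by
$$
\up\mapsto\up\otimes\um+\um\otimes\up,\qquad \um\mapsto\um\otimes\um .
$$

We regard a circle labelled $\um$ as oriented counterclockwise and give it the
sign $+1$. A circle labelled $\up$ is oriented clockwise and has the sign
$-1$. Let $r(s)$ be the sum of the signs in a state $s$, so that $2\pi r(s)$
is the total turning of its circles. The formulas above then become a single
rule:
\begin{itemize}
\item[$(*)$] \emph{A saddle sends $s$ to the sum of all states $t$ of the new
resolution that agree with $s$ on the untouched circles and satisfy
$r(t)=r(s)+1$.}
\end{itemize}
The homological grading $\gr(s)$ is the number of $1$-resolutions minus
$n_-$, and the quantum grading is $\gr(s)-r(s)+n_+-n_-$.

\subsection{Cobordisms and invariance}
The \emph{birth} map adds a small circle labelled $\up$. The \emph{death} map
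erases a small circle labelled $\um$, and is zero if the label is $\up$.
Suppose that $L$ and $L'$ coincide outside a disc $B$. Call a homomorphism
$CKh(L)\to CKh(L')$ \emph{local in $B$} if each of its components, from a
resolution of $L$ to a resolution of $L'$, is an integer combination of
compositions of births, deaths, saddles and planar isotopies that take place
inside $B$. The invariance of Khovanov homology \cite{Kho}, in the form given
by Bar-Natan \cite[Sections 4.3, 5 and 7]{BN}, is the following statement.

\begin{theorem}[\cite{Kho,BN}]\label{local}
The chain map $\rho:CKh(L)\to CKh(L')$ of a Reidemeister move in a disc $B$ is
a homotopy equivalence. It is local in $B$, and a homotopy inverse and the two
homotopies can be chosen local in $B$.
\end{theorem}

A generic isotopy of links projects to a finite sequence of planar isotopies
and Reidemeister moves. Composing their maps gives $f_S:Kh(L)\to Kh(L')$,
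where $S\subset\R^3\times[0,1]$ is the trace of the isotopy. Up to sign, $f_S$
is unchanged by isotopies of $S$ that fix its boundary \cite{Ja,BN}. We need
this last fact only to give $f_S$ a meaning when the isotopy is not generic.

\subsection{Winding numbers}
A state $s$ orients every edge of $L$. We call this orientation of the edges
the \emph{flow} of $s$. A flow $\eta$ is a $1$-cycle in the plane, so it has a
winding number $w_\eta$, which is an integer function on the regions of the
diagram. We also write $w_s$ for it. The function $w_\eta$ determines $\eta$,
since it is larger on the left of each edge than on the right. The
orientation of $L$ is itself a flow, with winding number $w_L$. It is the flow
of exactly one state $o$, namely the oriented resolution with the orientation
inherited from $L$.

\begin{lemma}\label{mono}
If a state $t$ occurs in $ds$, then $w_t\ge w_s$. If $t$ occurs in $f(s)$,
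where $f$ is local in $B$, then $w_t\ge w_s$ outside $B$.
\end{lemma}

\begin{proof}
Births, deaths and isotopies inside $B$ do not change winding numbers outside
$B$. So it suffices to show that a saddle does not decrease the winding number
at points off its band. On one side of the saddle there is one circle, of sign
$\e$, and on the other there are two, of signs $\e_1,\e_2$. These circles and
the band enclose two bounded regions, to which they contribute the following
winding numbers:
$$
\begin{array}{l|cc}
 & \text{one circle} & \text{two circles}\\ \hline
\text{the two circles lie side by side} & (\e,\e) & (\e_1,\e_2)\\
\text{the first surrounds the second} & (\e,0) & (\e_1,\e_1+\e_2).
\end{array}
$$
By $(*)$, a merge has $\e=\e_1+\e_2+1$, whence $\e\ge\e_i$ and
$0\ge\e_1+\e_2$. A split has $\e_1+\e_2=\e+1$, whence $\e_i\ge\e$ and
$\e_1+\e_2\ge0$.
\end{proof}

List the flows in increasing order of $\iint w_\eta\,dx\,dy$, breaking ties
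arbitrarily. By Lemma~\ref{mono}, each term of $d$ either keeps the flow or
replaces it with a later one. Thus $CKh(L)$ has a finite filtration with one
quotient $C_\eta$ for each flow. The complex $C_\eta$ is spanned by the states
with flow $\eta$, and its differential consists of the terms of $d$ that keep
the flow.

At every crossing a flow has two incoming and two outgoing ends. Call the
crossing \emph{rising} if both incoming ends are on the lower strand, and
\emph{falling} if both are on the upper strand. At any other crossing the flow
keeps its direction along each strand.

\begin{lemma}[cf.\ \cite{DW}]\label{cancel}
If $\eta$ has a rising crossing, then $C_\eta$ is acyclic.
\end{lemma}

\begin{proof}
Fix a rising crossing. Both of its resolutions are compatible with $\eta$, so
the states with flow $\eta$ come in pairs $s_0,s_1$ that differ only in
whether it is $0$- or $1$-resolved. The flow arrives along the lower strand,
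so $s_0$ makes two right turns there and $s_1$ makes two left turns. The total
turning therefore differs by $2\pi$, that is, $r(s_1)=r(s_0)+1$. By $(*)$, the
saddle at this crossing sends $s_0$ to $s_1$ plus states with other flows.
Hence $C_\eta$ is the mapping cone of an isomorphism $s_0\mapsto\pm s_1$.
\end{proof}

\section{Definition of the Invariant}

Now let $L$ be transverse. Let $B$ be a closed round disc in the plane, or the
empty set, with $\diam\emptyset=0$. Put
$$
F_B(L)=\operatorname{span}\{\,s : w_s\ge w_L\text{ outside }B\,\},
\qquad F(L)=F_\emptyset(L).
$$
By Lemma~\ref{mono}, $F(L)\subset F_B(L)$ are subcomplexes of $CKh(L)$. The
next lemma is the only place where transversality is used.

\begin{lemma}\label{green}
Suppose that $\diam B<c(L)$. Let $\eta$ be a flow, other than the orientation
of $L$, with $w_\eta\ge w_L$ outside $B$. Then $\eta$ has a rising crossing.
\end{lemma}

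\begin{proof}
Let $\gamma\subset\R^3$ be the part of the link that lies over the edges where
$\eta$ is opposite to $L$. Orient it as $L$, and let $\ell>0$ be its length.
It projects to the $1$-cycle $(L-\eta)/2$, whose winding number
$w_\gamma=(w_L-w_\eta)/2$ is nonpositive outside $B$. On a generic line
$y=\text{const}$ that meets this cycle $n(y)$ times we have
$2|w_\gamma|\le n(y)$, because $w_\gamma$ vanishes at both ends of the line
and jumps by $\pm1$ at each intersection. So Green's formula gives
\begin{align*}
\int_\gamma (x\,dy-y\,dx)&=2\iint_{\R^2}w_\gamma\,dx\,dy
\le2\iint_B w_\gamma\,dx\,dy\\
&\le\diam B\int n(y)\,dy=\diam B\int_\gamma|dy|\le \ell\diam B .
\end{align*}

Suppose that no crossing is rising. The curve $\gamma$ consists of closed
components and of maximal arcs. The arcs begin exactly at the points of the
link that $\eta$ enters from both sides, which are the upper points of the
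falling crossings. They end exactly at the points that $\eta$ leaves on both
sides, which are the lower points of the same crossings. Hence
$\int_\gamma dz\le0$, and
$$
\ell\,c(L)\le\int_\gamma\alpha\le\int_\gamma(x\,dy-y\,dx)\le\ell\diam B,
$$
a contradiction.
\end{proof}

\begin{prop}\label{rankone}
Taking the coefficient of $o$ gives an isomorphism $H(F(L))\to\Z$. If
$\diam B<c(L)$, the inclusion $F(L)\subset F_B(L)$ induces an isomorphism on
homology.
\end{prop}

\begin{proof}
The orientation of $L$ is the earliest flow that occurs in $F(L)$, so the
coefficient of $o$ is a chain map from $F(L)$ onto $\Z$. Its kernel and the
complex $F_B(L)/F(L)$ both have finite filtrations whose quotients are
complexes $C_\eta$ with $\eta$ as in Lemma~\ref{green}. These quotients are
acyclic by Lemma~\ref{cancel}, so both complexes are acyclic.
\end{proof}

We define $\psi(L)\in Kh(L)$ to be the image of $1\in\Z\cong H(F(L))$. In
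other words, it is the class of any cycle of $F(L)$ in which $o$ has
coefficient $1$. This description depends only on the diagram, and planar
isotopies respect it. For braids it is the class of \cite{Pl}:

\begin{prop}\label{braid}
If $L$ is a closed braid on $b$ strings, then $o=\um^{\otimes b}$ is a cycle
and $\psi(L)=[o]\in Kh^{0,sl(L)}(L)$.
\end{prop}

\begin{proof}
The state $o$ consists of $b$ counterclockwise circles around the origin, and
its bidegree is $(0,n_+-n_--b)$. For any other state, with flow $\eta$, the
cycle $(L-\eta)/2$ is a nonempty sum of edges along which the polar angle
increases. So $w_\eta<w_L$ at the origin, and $F(L)=\Z\,o$.
\end{proof}

We can now prove Plamenevskaya's theorem \cite[Theorem 2]{Pl}, for braided and
unbraided links alike.

\begin{theorem}\label{main}
Let $S$ be the trace of a transverse isotopy from $L$ to $L'$. Then
$$
f_S(\psi(L))=\pm\psi(L').
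$$
Thus $\psi(L)\in Kh(L)$, taken up to sign, is an invariant of the transverse
link $L$.
\end{theorem}

\begin{proof}
Transversality is an open condition, so after a small perturbation with fixed
ends we may assume that the isotopy $L_t$ is generic. By compactness,
$c=\min_t c(L_t)$ is positive. Planar isotopies preserve $\psi$, so it remains
to consider a time $t_0$ at which a Reidemeister move occurs.

Take a small disc $B$ about the singular point of the projection, with
$\diam B<c$. Let $L_-$ and $L_+$ be the links at times just before and just
after $t_0$. Up to a planar isotopy that preserves $B$, their diagrams differ
by a Reidemeister move in $B$. In particular $w_{L_-}=w_{L_+}$ outside $B$.
By Lemma~\ref{mono}, the maps and homotopies of Theorem~\ref{local} all
respect the subcomplexes $F_B(L_\pm)$. We obtain a commutative square whose
top arrow is an isomorphism:
$$
\begin{array}{ccc}
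H(F_B(L_-)) & \xrightarrow{\ \cong\ } & H(F_B(L_+))\\
\big\downarrow & & \big\downarrow\\
Kh(L_-) & \xrightarrow{\ \rho_*\ } & Kh(L_+).
\end{array}
$$
By Proposition~\ref{rankone}, both groups in the top row are infinite cyclic,
and their generators map down to $\pm\psi(L_-)$ and $\pm\psi(L_+)$. Hence
$\rho_*\psi(L_-)=\pm\psi(L_+)$.
\end{proof}

\section{Examples}

The following examples are not needed for the proof. The first shows the role
of transversality, and the second that of the disc $B$.

\begin{example}
Let $L$ be a diagram in the shape of the symbol $\infty$. The function $w_L$
takes the values $(1,-1)$ on its lobes. Three states satisfy $w_s\ge w_L$: the
state $o=\um\otimes\up$, and the two states $\um$ and $\um\otimes\um$, which
share the flow with winding numbers $(1,1)$. If the crossing is negative, it
is rising for this flow. The last two states then cancel, leaving the cycle
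$o$. If the crossing is positive, it is falling, and $do=\pm\um$. By
Lemma~\ref{green}, this second diagram is not the projection of a transverse
knot.
\end{example}

\begin{example}
Place two counterclockwise circles side by side, and slide one partly over the
other by a second Reidemeister move in a disc $B$. The new diagram $L$ is the
closure of $\sigma_1\sigma_1^{-1}$, with the axis in the bigon. The
Reidemeister map sends $\um\otimes\um$, up to sign, to the state $s$ made of
two counterclockwise crescents. On the bigon $w_s=0$ and $w_L=2$, so $s$ lies
in $F_B(L)$ but not in $F(L)$. It is homologous to $\pm o$ within $F_B(L)$:
the all-$0$ resolution is a single circle, and with the label $\um$ its
boundary is $\pm s\pm o$.
\end{example}

\end{document}
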